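\documentclass[12pt]{elsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\newcommand{\bv}{{\bm v}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bw}{{\bm w}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\bk}{{\bm k}}
\newcommand{\bs}{{\bm s}}
\newcommand{\ve}{{\bm e}}
\newcommand{\bU}{{\bm U}}
\newcommand{\bZ}{{\bm Z}}
\newcommand{\bY}{{\bm Y}}
\newcommand{\bJ}{{\bm J}}
\newcommand{\bB}{{\bm B}}
\newcommand{\bom}{{\bm\omega}}
\newcommand{\bPsi}{{\bm\Psi}}
\newcommand{\bpsi}{{\bm\psi}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sQ}{{\mathsf Q}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rey}{{\rm Re}}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\begin{frontmatter}
\title{A cubic bound on core-mantle friction in the rotational dynamics of the Moon and the size of the core implied by lunar laser ranging}
\author{Claude}
\date{Autonomous unpublished manuscript}

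\begin{abstract}
Lunar Laser Ranging (LLR) measures the power lost by friction between the mantle of the Moon and its liquid core. The flow in the core is turbulent, and this measurement is interpreted with empirical drag laws. The available bound from the Navier-Stokes equations exceeds the measured power by more than six orders of magnitude. We prove that the mean power taken from the mantle by any flow in a spherical core of radius $R$ and density $\rho$ is at most $(3\pi/16)\rho W^3R^5$, times an explicit factor which is within $10^{-3}$ of unity for the Moon. Here $W$ is the largest departure of the angular velocity of the mantle from a fixed vector, so that precession and all librations are included. For the Moon this lowers the earlier bound by a factor of $3.7\times10^4$. A lower bound shows that the exponent 3 cannot be raised, and establishes the laminar scaling of the dissipation for all solutions at small precession angles. The upper bound persists in the presence of a dynamo at lunar diffusivities. In a triaxial core it acquires one more term, proportional to the flattening and to the kinetic energy of the turbulence. The measured power requires a smooth spherical core to have a radius above 126 km, with no model of turbulence being used.
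\end{abstract}
\end{frontmatter}

\section{Introduction}

Laser ranging to the retro-reflectors on the Moon determines its orientation well enough to reveal what happens in the deep interior. Kopeikin et al. \cite{kop} set out a program for a theory of the lunar motion adequate to sub-centimeter ranging. Its relativistic part was developed later \cite{xk}. Its selenophysical part called for an analysis of turbulent dissipation at the core-mantle boundary, and for a determination of the radius of the core from LLR data. The paper \cite{kop} formulates these goals without deriving a law of friction. The present paper is concerned with this second part of the program.

The observational situation is as follows. The lunar equator is inclined to the ecliptic by $\theta=1.543^\circ$ and precesses with a period of 18.6 years. The liquid core does not follow the precession, and slips under the mantle with the angular velocity $W\simeq\Omega_s\sin\theta$, where $\Omega_s$ is the spin rate. Friction displaces the pole of the Moon. Williams et al. \cite{w01} separated this displacement from that caused by solid tides, and the estimates of the corresponding power lie between 58 and 84 MW \cite{w01,wb15,ceb}. LLR has also detected the flattening of the core, $(2.2\pm0.6)\times10^{-4}$, which gives a radius of $381\pm12$ km if the boundary is hydrostatic \cite{vis}.

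There are three approaches to calculating the power $P$:
\begin{itemize}
\item[(1)] the asymptotic theory of the laminar boundary layer \cite{sr,busse}, which gives too little dissipation for the Moon \cite{w01,ceb};
\item[(2)] the turbulent law of Yoder \cite{y81,y95},
\begin{equation}\label{yoder}
P=\frac{3\pi^2}{4}\,\kappa\,\rho W^3R^5\;,
\end{equation}
and its refinements \cite{ceb,sous}, in which the friction coefficient $\kappa$ comes from a model of turbulence calibrated by experiment;
\item[(3)] inequalities which hold for all solutions of the Navier-Stokes equations.
\end{itemize}
Only the third approach makes no assumption about the flow. The best result of this kind known to us is due to Kerswell \cite{ker}. In the form quoted in equation (26) of \cite{ceb}, and in the regime of the Moon, it reads
\begin{equation}\label{kers}
P\le 0.43\,\rho\,\Omega_s^3R^5\;.
\end{equation}
It does not contain the viscosity, but it does not contain the small angle $\theta$ either. For the Moon it allows more than $10^{14}$ W \cite{ceb}.

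We show that the spin rate in (\ref{kers}) can be replaced with the rate of slip, at the cost of changing 0.43 to $3\pi/16=0.59$. Yoder's law thus becomes a proven upper limit, with $\kappa=1/(4\pi)$. We also obtain a lower limit, and we include librations, flattening, buoyancy and the magnetic field.

Several ideas used below are borrowed. Testing the equations of motion with a field confined to a wall layer is the method of Hopf \cite{hopf} and of Doering and Constantin \cite{dc}. Wang \cite{wang} applied it to general domains with sliding walls. Nicodemus, Grossmann and Holthaus \cite{ngh} introduced the balancing of terms which we use, and Seis \cite{seis} recast the method in terms of the momentum flux. The use of incompressibility to restrain this flux near a wall goes back to Howard and Busse (see \cite{how}). Comparison with an inviscid flow cut off in a layer of thickness proportional to the viscosity is due to Kato \cite{kato}.

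The closest mathematical result is that of Vasseur and Yang \cite{vy}. They bound the dissipation in a fixed smooth container by the cube of the wall speed of an Euler flow. Their estimate holds on a finite time interval, with an unspecified constant and a factor that grows exponentially with the accumulated strain. Comparison with LLR requires long-time averages in a rapidly and unsteadily rotating container, and it requires numerical constants. The constants come from a new inequality for the flux of angular momentum, which is derived in section \ref{flux}.

\section{Core Dynamics}\label{model}

Our description of the core consists of the following elements:
\begin{enumerate}
\item a rigid mantle with an ellipsoidal cavity and a prescribed rotation;
\item a homogeneous, incompressible, viscous fluid filling the cavity;
\item an inviscid flow of uniform vorticity, which serves only for comparison.
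\end{enumerate}

We work in the frame of the mantle, and a dot denotes the time derivative in this frame. The angular velocity $\bom(t)$ of the mantle is any smooth function with $\bom$ and $\dot\bom$ bounded. The cavity $V$ has semi-axes $a_1\ge a_2\ge a_3$. We put
\[
R=(a_1a_2a_3)^{1/3}\;,\qquad \sA=R^{-1}{\rm diag}(a_1,a_2,a_3)\;,\qquad \eps=(a_1/a_3)^2-1\;,
\]
and assume $\eps\le0.01$. The map $\bx=\sA\by$ takes the ball $|\by|<R$ onto $V$ and preserves volume. The velocity $\bv$ of the fluid relative to the mantle obeys
\begin{equation}\label{ns}
\partial_t\bv+(\bv\cdot\nabla)\bv+2\bom\times\bv+\dot\bom\times\bx=-\nabla\Pi+\nu\Delta\bv\;,\qquad\nabla\cdot\bv=0\;,
\end{equation}
where $\nu$ is the kinematic viscosity, $\Pi$ combines the pressure with the gravitational and centrifugal potentials, and $\bv=0$ on the wall.

Let $\|\cdot\|$ be the $L^2$ norm and $\langle\cdot\rangle_T$ the average over $0<t<T$. The mean power given to the fluid and the mean viscous dissipation are
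\[
P_T=-\rho\Bigl\langle\int_V\bv\cdot(\dot\bom\times\bx)\Bigr\rangle_T\;,\qquad D_T=\rho\nu\bigl\langle\|\nabla\bv\|^2\bigr\rangle_T\;.
\]
The quantity averaged in $P_T$ differs by a total time derivative from the scalar product of $\bom$ with the torque on the fluid. We denote $P=\limsup_{T\to\infty}P_T$.

Smoothness of the flow is not assumed. By a solution we mean any Leray-Hopf weak solution of (\ref{ns}) with finite initial energy. It satisfies the energy inequality
\begin{equation}\label{energy}
\frac{\rho}{2T}\|\bv(T)\|^2+D_T\le P_T+\frac{\rho}{2T}\|\bv(0)\|^2\;.
\end{equation}
Since $\|\bv\|\le{\rm const}\,\|\nabla\bv\|$, we have $|P_T|\le{\rm const}\,D_T^{1/2}$. Hence $P_T$ and $D_T$ stay bounded as $T\to\infty$, and $\|\bv(T)\|=O(T^{1/2})$. Let $\bZ(\bx,t)$ be a solenoidal field which vanishes on the wall and is bounded together with its first derivatives. Multiplying (\ref{ns}) by $\bZ$ and averaging, we get
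\begin{equation}\label{weak}
\Bigl\langle\int_V\Bigl[\bv\cdot\bigl(\partial_t\bZ+2\bom\times\bZ+(\bv\cdot\nabla)\bZ\bigr)-\nu\nabla\bv:\nabla\bZ-(\dot\bom\times\bx)\cdot\bZ\Bigr]\Bigr\rangle_T=o(1)\;.
\end{equation}
Relations (\ref{energy}) and (\ref{weak}) are all that we use about the flow.

The comparison field is the flow of Poincar\'e \cite{poin},
\[
\bU=-\sA\bigl(\bw(t)\times\by\bigr)\;,
\]
which is solenoidal and tangent to the wall. Its vorticity is uniform, with components $-(a_j/a_k+a_k/a_j)w_i$, where $i,j,k$ are distinct. Taking the curl shows that $\bU$ solves (\ref{ns}) with $\nu=0$ if and only if
\begin{equation}\label{poinc}
\sA^{-1}\dot{\bm\zeta}=-\bw\times\sA^{-1}{\bm\zeta}\;,\qquad{\bm\zeta}=2\bom+\curl\bU\;.
\end{equation}
This equation conserves $|\sA^{-1}{\bm\zeta}|$, so that $\bw$ and $\dot\bw$ are bounded. In a sphere its solutions are $\bw=\bom-\bom_0$, where $\bom_0$ is any vector fixed in inertial space.

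Choose any solution of (\ref{poinc}), and any constants $\Lambda\ge W>0$ such that
\begin{equation}\label{WL}
|\bw|\le W\;,\qquad|\dot\bw|+2|\bom||\bw|\le\Lambda W
\end{equation}
at all times. Define
\begin{equation}\label{P0}
\Rey=\frac{W^2R^2}{\nu\Lambda}\;,\qquad\eta=16\eps+\frac{110}{\Rey}\;,\qquad P_0=\frac{3\pi}{16}(1+\eta)^3\rho W^3R^5\;.
\end{equation}
Our main result is that {\it every solution satisfies}
\begin{equation}\label{main}
P\le P_0+\sqrt3\,\eps\,W M_c\,v_*^2\;,
\end{equation}
where $M_c$ is the mass of the core and $v_*^2=\limsup\,(\rho/M_c)\langle\|\bv-\bU\|^2\rangle_T$ is the mean square departure of the flow from $\bU$. The proof is given in sections \ref{flux} and \ref{friction}. Inequality (\ref{main}) shows that
\begin{itemize}
\item[(1)] in a sphere $P\le P_0$, and $P_0$ is determined by the observed rotation of the mantle and by $\rho$, $\nu$ and $R$;
\item[(2)] the coefficient in (\ref{yoder}) obeys $\kappa\le(1+110/\Rey)^3/(4\pi)$ in a sphere;
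\item[(3)] in a flattened core the last term is less than $12.4\,\eps\,(v_*/WR)^2P_0$, so that it matters only if the turbulent velocities far exceed the speed of slip $WR$.
\end{itemize}

\section{Transport of Angular Momentum}\label{flux}

In the derivations we use units in which $R=\rho=1$. Let ${\mathcal V}$ be the closure, in the norm $\|\nabla\bu\|$, of the smooth solenoidal fields $\bu(\by)$ with compact support in the unit ball. Let $S_r$ be the sphere $|\by|=r<1$, and put $z=(1-r^2)/2$. Near the wall $z$ is approximately the depth. We prove that {\it for every $\bu\in{\mathcal V}$ the flux of angular momentum through $S_r$ obeys}
\begin{equation}\label{J}
\bigl|\bJ[\bu](r)\bigr|\le\frac{3}{32}\,z\,\|\nabla\bu\|^2\;,\qquad\bJ[\bu](r)=\int_{S_r}(\by\times\bu)\,u_r\,dS\;.
\end{equation}
Fix a unit vector $\ve$ and put $p=\by\cdot\bu$ and $q=\ve\cdot(\by\times\bu)$. Let $f_{lm}(r)$ denote the coefficients of a function $f$ in real orthonormal spherical harmonics, and write $n=2l+1$. Then
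\begin{equation}\label{Jsum}
\ve\cdot\bJ=r\sum_{l\ge1,\,m}p_{lm}(r)\,q_{lm}(r)\;,
\end{equation}
where $l=0$ is absent because $\bu$ is solenoidal. The proof has four steps:
\begin{enumerate}
\item estimation of the harmonic coefficients on $S_r$ by Green's functions;
\item estimation of $\nabla q$;
\item division of $\bu$ into two orthogonal parts, one supplying $p$ and the other $q$;
\item maximization over the degree $l$.
\end{enumerate}
In the first two steps we may take the fields to be smooth with compact support.

{\it Step 1.} The radial Green's function of degree $l$ for $-\Delta$, with zero boundary values, has the diagonal value
\[
g_l(r)=\frac{1-r^n}{nr}=\frac1r\int_r^1x^{n-1}dx\;.
\]
The Cauchy-Schwarz inequality in the Dirichlet norm, applied to each harmonic, gives
\begin{equation}\label{green}
\sum_{l,m}f_{lm}(r)^2/g_l(r)\le\|\nabla f\|^2
\end{equation}
for any $f$ vanishing on the wall. Since $g_l\le g_0=(1-r)/r$, we have in particular
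\begin{equation}\label{trace}
\int_{S_r}|\bu|^2dS\le r(1-r)\|\nabla\bu\|^2\;,\qquad r(1-r)\le\min(z,\,2rz)\;.
\end{equation}

For $p$ there is a better estimate. We have $\Delta p=-\by\cdot\curl\curl\bu$. Up to sign, $(\Delta p)_{lm}$ is therefore $\sqrt{l(l+1)}$ times the coefficient of $\curl\bu$ along the normalized toroidal vector harmonic. Consequently
\[
\sum_{l\ge1,\,m}\frac{1}{l(l+1)}\int_0^1(\Delta p)_{lm}^2\,x^2dx\le\|\curl\bu\|^2=\|\nabla\bu\|^2\;.
\]
Because $p$ has compact support,
\[
p_{lm}(r)=-\int_0^1K(x)\,(\Delta p)_{lm}\,x^2dx\;,\qquad\int_0^1x^l(\Delta p)_{lm}\,x^2dx=0\;,
\]
where $K(x)=n^{-1}\min(r,x)^l/\max(r,x)^{l+1}$. We may thus replace $K$ with its component orthogonal to $x^l$ in $L^2(x^2dx)$. The squared norm $h_l(r)$ of that component is given by
\[
n^2h_l=\frac{r}{n+2}+\frac{r-r^{n-1}}{n-2}-(n+2)\,r^{n-1}\left(\frac{r^2}{n+2}+\frac{1-r^2}{2}\right)^2 .
\]
The function $h_l/r$ vanishes at $r=1$ and has the derivative $-r^{n-3}(1-r^2)^2/4$. We conclude that
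\begin{equation}\label{biharm}
\sum_{l\ge1,\,m}\frac{p_{lm}(r)^2}{l(l+1)h_l(r)}\le\|\nabla\bu\|^2\;,\qquad h_l(r)=\frac r4\int_r^1x^{n-3}(1-x^2)^2dx\;.
\end{equation}

{\it Step 2.} We show that
\begin{equation}\label{gradq}
\|\nabla q\|\le\|\nabla\bu\|\;.
\end{equation}
Take cylindrical coordinates $(\varpi,\phi,y_3)$ about $\ve$. Then $q=\varpi u_\phi$, and
\[
|\nabla q|^2=(\varpi\partial_\varpi u_\phi+u_\phi)^2+(\varpi\partial_3u_\phi)^2+(\partial_\phi u_\phi)^2\;.
\]
Integration by parts gives $\int f\,\varpi\partial_\varpi f=-\|f\|^2$. The integral of the first term is therefore $\|\varpi\partial_\varpi u_\phi\|^2-\|u_\phi\|^2$. Put $d_1=\varpi\partial_\varpi u_\varpi$ and $d_3=\varpi\partial_3u_3$. Incompressibility reads $\partial_\phi u_\phi=-(d_1+d_3+u_\varpi)$, so that
\[
\|\partial_\phi u_\phi\|^2=\|d_1+d_3\|^2-\|u_\varpi\|^2+2\int d_3u_\varpi\le\|d_1+d_3\|^2+\|d_3\|^2\;.
\]
The quantities $\partial_\varpi u_\phi$, $\partial_3u_\phi$, $-(d_1+d_3)/\varpi$ and $d_3/\varpi$ are four different components of $\nabla\bu$ in the orthonormal cylindrical basis, the third being the $\phi\phi$ component. Since $\varpi\le1$, inequality (\ref{gradq}) follows.

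{\it Step 3.} Fix $r$. Write $\bu=\bu_1+\bu_2$, where $\bu_2$ is the orthogonal projection of $\bu$ on the closed subspace of ${\mathcal V}$ defined by $u_r=0$ on $S_r$. Then $\|\nabla\bu\|^2=\|\nabla\bu_1\|^2+\|\nabla\bu_2\|^2$, and $\bu_1$ is the field of least norm having the same radial component on $S_r$ as $\bu$. By continuity we may assume that this component is a finite sum $\sum\alpha_l$ of surface harmonics of degrees $l$.

The field $\bu_1$ depends linearly on the $\alpha_l$, and the dependence commutes with rotations and reflections. The only tangential fields on a sphere which transform like harmonics of degree $l$ are their surface gradients $\nabla_S$, because the toroidal fields have the opposite parity. Hence the tangential part of $\bu_1$ on $S_r$ is $\sum c_l\nabla_S\alpha_l$ with real constants $c_l$. It contributes $\sum c_l\partial_\phi\alpha_l$ to $q$. The operator $\partial_\phi$ is antisymmetric and preserves the degree, so this contribution is orthogonal to $\sum\alpha_l$.

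It follows that in (\ref{Jsum}) we can calculate $p$ from $\bu_1$ and $q$ from $\bu_2$. Equations (\ref{green}), (\ref{biharm}) and (\ref{gradq}) then give
\begin{equation}\label{half}
|\ve\cdot\bJ|\le r\,\Theta\,\|\nabla\bu_1\|\,\|\nabla\bu_2\|\le\frac{r\,\Theta}{2}\|\nabla\bu\|^2\;,\qquad\Theta^2=\sup_{l\ge1}l(l+1)g_lh_l\;.
\end{equation}

{\it Step 4.} Put $r=e^{-\xi}$ and $s=n\xi$. Using $\sinh t\le t\sinh\xi/\xi$ for $0\le t\le\xi$, we get
\[
l(l+1)g_lh_l=\frac{n^2-1}{4}\int_0^\xi e^{-nt}dt\int_0^\xi e^{-nt}\sinh^2t\,dt\le\frac{\Phi(s)}{4}\sinh^2\xi\;,
\]
where $\Phi(s)=s^{-2}\int_0^se^{-t}dt\int_0^st^2e^{-t}dt$. The logarithmic slope of $\Phi$ is
\[
\frac{s\,\Phi'}{\Phi}=\frac{s}{e^s-1}+\frac{s^3}{2e^s-2-2s-s^2}-2\;.
\]
The two fractions are the reciprocals of $\int_0^1e^{s(1-x)}dx$ and $\int_0^1x^2e^{s(1-x)}dx$, so the slope decreases with $s$. It is positive at $s=1.9$ and lies between $-0.013$ and $0$ at $s=2$. Since $\Phi(2)=(1-e^{-2})(1-5e^{-2})/2<0.1398$, we find
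\[
\max\Phi\le\Phi(2)\,(2/1.9)^{0.013}<0.14<9/64\;.
\]
Finally $r\sinh\xi=z$, so that $r\,\Theta\le3z/16$. Substitution in (\ref{half}) proves (\ref{J}).

\section{Core-Mantle Friction}\label{friction}

The proof of (\ref{main}) consists of three parts:
\begin{enumerate}
\item an identity which expresses the power through the flow in a wall layer;
\item estimates of the viscous, advective and inertial terms in that layer;
\item the choice of the thickness of the layer.
\end{enumerate}

{\it The identity.} For $0<\delta\le1/2$ let $\varphi=(1-z/\delta)^2$ if $z<\delta$, and $\varphi=0$ otherwise. Then $\varphi'(r)=rk$, where $k=2(1-z/\delta)/\delta$ in the layer. We shall need the integrals over $0<z<\delta$
\begin{gather*}
\int zk\,dz=\frac\delta3\;,\qquad\int z^2k\,dz=\frac{\delta^2}{6}\;,\qquad\int(1-2z)^2k^2dz=\frac{4}{3\delta}-\frac43+\frac{8\delta}{15}\;,\\
\int z\varphi\,dz=\frac{\delta^2}{12}\;,\qquad\int z^{1/2}\varphi\,dz=\frac{16}{105}\delta^{3/2}\;,\qquad\int\varphi^2dz=\frac\delta5\;.
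\end{gather*}
Put $\bpsi=\varphi\,\bw\times\by$ and $\bPsi=\sA\bpsi=-\varphi\bU$. The field $\bZ=\bU+\bPsi$ vanishes on the wall. It is solenoidal because $\varphi$ is constant on the streamlines of $\bU$. We substitute it in (\ref{weak}).

The inviscid equation for $\bU$, multiplied by $\bv$, gives
\[
\int\bv\cdot(\partial_t\bU+2\bom\times\bU)=-\int\bv\cdot(\dot\bom\times\bx)-\int\bv\cdot(\bU\cdot\nabla)\bU\;.
\]
We also have $\int\nabla\bv:\nabla\bU=0$, because $\nabla\bU$ is uniform, and $\int(\bv-\bU)\cdot\nabla|\bU|^2=0$. The product $(\dot\bom\times\bx)\cdot\bU$ is a quadratic form in $\by$, and $\varphi$ is radial. Hence $\int(\dot\bom\times\bx)\cdot\bZ$ is a constant multiple of $\int(\dot\bom\times\bx)\cdot\bU=-\frac12d\|\bU\|^2/dt$, whose average tends to zero. What remains of (\ref{weak}) is
\begin{equation}\label{ident}
P_T=\langle\cL\rangle_T-\Bigl\langle\int(\bv-\bU)\cdot{\mathsf S}(\bv-\bU)\Bigr\rangle_T+o(1)\;,
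\end{equation}
where ${\mathsf S}$ is the symmetric part of $\nabla\bU$ and
\begin{equation}\label{L}
\cL=\nu\int\nabla\bv:\nabla\bPsi-\int\bv\cdot(\bv\cdot\nabla)\bPsi-\int\bv\cdot(\partial_t\bPsi+2\bom\times\bPsi)\;.
\end{equation}
The matrix ${\mathsf S}$ has zero diagonal, and its other entries are $\pm\frac12(a_i/a_j-a_j/a_i)w_k$. Thus ${\rm tr}\,{\mathsf S}^2\le\eps^2W^2/2$. The square of an eigenvalue of a traceless symmetric $3\times3$ matrix is at most $\frac23{\rm tr}\,{\mathsf S}^2$, so that
\begin{equation}\label{strain}
\Bigl|\int(\bv-\bU)\cdot{\mathsf S}(\bv-\bU)\Bigr|\le\frac{\eps W}{\sqrt3}\,\|\bv-\bU\|^2\;.
\end{equation}

{\it The layer.} At a fixed time define $\bu\in{\mathcal V}$ by $\bv(\sA\by)=\sA\bu(\by)$, and put $G=\|\nabla\bu\|^2$. Since $\partial v_i/\partial x_j=(a_i/a_j)\,\partial u_i/\partial y_j$, we have
\begin{equation}\label{G}
G\le(1+\eps)\|\nabla\bv\|^2\;.
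\end{equation}
The operator norm of $\sA^2-1$ is at most $\eps$, because $a_3\le1\le a_1$.

Write $\bu=\bar\bu+\tilde\bu$, where $\bar\bu={\bm\Omega}(r)\times\by$ and $\tilde\bu$ has zero angular momentum on each sphere $S_r$. The field $\bar\bu$ is the toroidal part of $\bu$ of degree one. Hence $\tilde\bu$ is orthogonal in the Dirichlet product to all fields of this form, including $\bar\bu$ and $\bpsi$. We have ${\bm\Omega}(1)=0$ and
\[
G=M+F\;,\qquad M=\|\nabla\bar\bu\|^2=\frac{8\pi}{3}\int_0^1r^4|{\bm\Omega}'|^2dr\;,\qquad F=\|\nabla\tilde\bu\|^2\;.
\]

We begin with the viscous term of (\ref{L}). Direct integration, with $r^5\le(1-2z)^2$, gives
\[
\|\nabla\bpsi\|^2=\frac{8\pi}{3}|\bw|^2\Bigl(1+\int r^5k^2dz\Bigr)\le N^2\;,\qquad N^2\equiv\frac{32\pi W^2}{9\delta}\;.
\]
Each factor $(a_i/a_j)^2$ differs from unity by at most $\eps$. Therefore
\begin{equation}\label{t1}
\Bigl|\int\nabla\bv:\nabla\bPsi\Bigr|\le N\sqrt M+\eps N\sqrt G\;.
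\end{equation}

The advective term is
\begin{equation}\label{adv}
\int\bv\cdot(\bv\cdot\nabla)\bPsi=\int(\sA^2\bu)\cdot\bigl(\varphi'u_r\,\bw\times\by+\varphi\,\bw\times\bu\bigr)\,d^3y\;.
\end{equation}
By (\ref{trace}), replacing $\sA^2$ with the unit matrix changes it by at most
\[
\eps WG\int(zk+2z\varphi)\,dz\le\frac{5}{12}\,\eps W\delta\,G\;.
\]
After this replacement (\ref{adv}) equals $\int k\,\bw\cdot\bJ[\bu]\,dz$. Since $\bar\bu$ has no radial component,
\[
\bJ[\bu]=\bJ[\tilde\bu]+{\bm X}\;,\qquad{\bm X}=\int_{S_r}\by\times({\bm\Omega}\times\by)\,u_r\,dS\;.
\]
Only the harmonics of degree two in $u_r$ contribute to ${\bm X}$. For a unit vector $\ve$, the part of degree two of $({\bm\Omega}\cdot\by)(\ve\cdot\by)$ has squared norm at most $(16\pi/45)|{\bm\Omega}|^2$ on the unit sphere. Thus
\[
|{\bm X}|^2\le\frac{16\pi}{45}\,r^6|{\bm\Omega}|^2\sum_mp_{2m}^2\;.
\]
Equation (\ref{biharm}) gives $h_2\le rz^3/3$, and when applied to $\tilde\bu$ it gives $\sum_mp_{2m}^2\le2rz^3F$. The Cauchy-Schwarz inequality gives $|{\bm\Omega}|^2\le(3M/8\pi)\int_r^1x^{-4}dx\le3Mz/(8\pi r^5)$. Together these yield
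\[
|{\bm X}|\le\frac{2z^2\sqrt{MF}}{\sqrt{15}}\le\frac{z^2G}{\sqrt{15}}\;.
\]
We apply (\ref{J}) to $\tilde\bu$, integrate over $z$, and obtain
\begin{equation}\label{t2}
\Bigl|\int\bv\cdot(\bv\cdot\nabla)\bPsi\Bigr|\le\frac{W\delta}{32}\bigl[F+(1.4\,\delta+13.4\,\eps)G\bigr]\;.
\end{equation}

For the last term of (\ref{L}) we use (\ref{WL}) and the bound $\int_{S_r}|\bu|\,dS\le r\sqrt{4\pi zG}$, which follows from (\ref{trace}). The result is
\begin{equation}\label{t3}
\Bigl|\int\bv\cdot(\partial_t\bPsi+2\bom\times\bPsi)\Bigr|\le(1+\eps)\frac{32\sqrt\pi}{105}\Lambda W\delta^{3/2}\sqrt G\le\frac{\Lambda\delta^2}{6}N\sqrt G\;.
\end{equation}

Introduce $\sigma=W\delta/(32\nu)$ and $\beta=\eps+\Lambda\delta^2/(6\nu)$. Equations (\ref{t1}), (\ref{t2}) and (\ref{t3}) combine to
\begin{equation}\label{sum}
\cL/\nu\le N\sqrt M+\beta N\sqrt G+\sigma F+\sigma(1.4\,\delta+13.4\,\eps)G\;.
\end{equation}
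We apply $N\sqrt x\le N^2/(4\sigma)+\sigma x$ to the first two terms. Using $M+F=G$, $\nu N^2/(4\sigma)=\pi W^3/(36\sigma^2)$ and (\ref{G}), we get
\begin{equation}\label{sum2}
\cL\le(1+\beta)\frac{\pi W^3}{36\sigma^2}+\sigma(1+\eps)(1+\beta+1.4\,\delta+13.4\,\eps)\,\nu\|\nabla\bv\|^2\;.
\end{equation}

{\it The thickness.} For a number $0<\tau\le1$ choose
\begin{equation}\label{delta}
\delta=\frac{64\,\tau\nu}{3(1+\eta)W}\;,\qquad\mbox{so that}\qquad\sigma=\frac{2\tau}{3(1+\eta)}\;.
\end{equation}
Since $\Lambda\ge W$, we have $\nu/W\le1/\Rey$. It follows that $\delta\le64/330<1/2$, as required, and that $1.4\,\delta\le30/\Rey$ and $\beta\le\eps+76/\Rey\le\eta$. For $\eps\le0.01$ we also have
\[
(1+\eps)(1+14.4\,\eps+106/\Rey)\le1+\eta\;.
\]
Inequality (\ref{sum2}) now takes the form
\begin{equation}\label{layer}
\cL\le\frac{P_0}{3\tau^2}+\frac{2\tau}{3}\,\nu\|\nabla\bv\|^2\;.
\end{equation}
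Take $\tau=1$ and substitute (\ref{layer}) and (\ref{strain}) in (\ref{ident}). By (\ref{energy}), $D_T\le P_T+o(1)$. Hence
\[
\frac13P_T\le\frac13P_0+\frac{\eps W}{\sqrt3}\bigl\langle\|\bv-\bU\|^2\bigr\rangle_T+o(1)\;,
\]
and the limit $T\to\infty$ proves (\ref{main}).

\section{Steady Precession}\label{prec}

Let the mantle spin at the rate $\Omega_s$ about a unit vector $\bs$, which precesses at the rate $\Omega_p$ about a fixed unit vector $\bk$ at the angle $\theta$. Then $\bom=\Omega_s\bs+\Omega_p\bk$. For a spherical core we choose $\bom_0=(\Omega_p+\Omega_s\cos\theta)\bk$, which gives $\bw=\Omega_s(\bs-\bk\cos\theta)$. This vector is constant in the precessing frame, which turns at the rate $\Omega_s$ relative to the mantle. Conditions (\ref{WL}) hold with
\[
W=\Omega_s\sin\theta\;,\qquad\Lambda=\Omega_s+2|\bom|\;,
\]
and (\ref{main}) becomes
\begin{equation}\label{cubic}
P\le\frac{3\pi}{16}\Bigl(1+\frac{110}{\Rey}\Bigr)^3\rho\,\Omega_s^3R^5\sin^3\theta\;.
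\end{equation}
At large $\Rey$ this is smaller than (\ref{kers}) whenever $\sin\theta<0.9$.

The power can also be bounded from below. Let $E=\nu/(\Omega_sR^2)$ be the Ekman number, and suppose that $E^{1/2}\le|\Omega_p|/\Omega_s\le1/2$. This is the range in which laminar friction cannot make the core follow the mantle, and it includes the Moon. {\it There are absolute constants $c,C>0$ such that every solution in the sphere satisfies}
\begin{equation}\label{two}
c\,\min\bigl(E^{1/2}\sin^2\theta,\;E\sin\theta\bigr)\le\frac{P}{\rho\,\Omega_s^3R^5}\le C\bigl(E^{1/2}\sin^2\theta+\sin^3\theta\bigr)\;.
\end{equation}
In the proof we set $\Omega_s=1$, so that $\nu=E$, $1/2\le|\bom|\le3/2$ and $2\le\Lambda\le4$. The values of $c$ and $C$ may change from line to line.

For $\Rey\ge64$ the upper bound follows from (\ref{cubic}). For $\Rey<64$ we return to (\ref{sum}) and take $\delta=(\nu/\Lambda)^{1/2}<1/2$. Then $\beta=1/6$ and $\sigma=\sqrt{\Rey}/32\le1/4$, so that
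\[
\cL/\nu\le\frac76N\sqrt G+0.425\,G\le\frac{49}{36}N^2+0.675\,G\;.
\]
Equations (\ref{ident}) and (\ref{energy}) give $P\le47\,W^2(\nu\Lambda)^{1/2}$, which completes the upper bound.

For the lower bound we use a test field which is linear in $\bx$ away from the wall, as in the virial method \cite{chandra}. It combines a rotation with a pure strain, chosen so that the unknown angular momentum of the fluid cancels. Put
\[
{\bm a}=\dot\bom=\Omega_p\bk\times\bw\;,\qquad{\bm b}=\frac{\dot{\bm a}+\bom\times{\bm a}}{|\bom|}=\frac{\Omega_p\bk\times{\bm a}}{|\bom|}\;,\qquad{\bm n}=\frac{\bom}{|\bom|}\;,
\]
and
\[
\sQ={\bm b}\otimes{\bm n}+{\bm n}\otimes{\bm b}-\frac12({\bm b}\cdot{\bm n})(1+{\bm n}\otimes{\bm n})\;.
\]
The matrix $\sQ$ is symmetric and traceless, and $\sQ\bom=\dot{\bm a}+\bom\times{\bm a}$. We have $|{\bm a}|=|\Omega_p|W$ and $|\sQ|\le C\Omega_p^2W$. Both ${\bm a}$ and $\sQ$ are constant in the precessing frame, so that $|\dot{\bm a}|\le|{\bm a}|$ and $|\dot\sQ|\le2|\sQ|$. The field $\bZ_0={\bm a}\times\bx+\sQ\bx$ satisfies
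\[
\curl(\partial_t\bZ_0+2\bom\times\bZ_0)=2(\dot{\bm a}+\bom\times{\bm a}-\sQ\bom)=0\;.
\]
Therefore $\partial_t\bZ_0+2\bom\times\bZ_0$ is a gradient, and is orthogonal to $\bv$.

Put $\ell=E^{1/2}$. Let $0\le\chi(r)\le1$ be smooth, equal to 1 for $r\le1-\ell$ and to 0 near the wall, with $|\chi'|\le C/\ell$ and $|\chi''|\le C/\ell^2$. We substitute in (\ref{weak})
\[
\bZ=\chi\,{\bm a}\times\bx+\frac13\curl\bigl[\chi\,(\sQ\bx)\times\bx\bigr]=\bZ_0+\bY\;.
\]
Since $\curl[(\sQ\bx)\times\bx]=3\sQ\bx$, the field $\bY$ vanishes for $r\le1-\ell$. In the remaining layer
\[
|\bY|+|\partial_t\bY|\le C\mu/\ell\;,\qquad|\nabla\bY|\le C\mu/\ell^2\;,\qquad\mu=\ell|{\bm a}|+|\sQ|\le C\Omega_p^2W\;,
\]
where the last inequality uses $\ell\le|\Omega_p|$. The volume of the layer is at most $4\pi\ell$. By (\ref{trace}), the integral of $|\bv|^2$ over it is at most $\ell^2G$, where now $G=\|\nabla\bv\|^2$. With $\nu=\ell^2$ and $\int\nabla\bv:\nabla\bZ_0=0$, these facts give
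\begin{gather*}
\Bigl|\int\bv\cdot(\partial_t\bZ+2\bom\times\bZ)\Bigr|+\nu\Bigl|\int\nabla\bv:\nabla\bZ\Bigr|\le C\mu\sqrt{\ell G}\;,\\
\Bigl|\int\bv\cdot(\bv\cdot\nabla)\bZ\Bigr|\le C\mu\,G\;.
\end{gather*}

The symmetry of $\sQ$ implies $\int\chi\,(\sQ\bx)\times\bx=0$. After an integration by parts the forcing term of (\ref{weak}) is therefore
\[
\int(\dot\bom\times\bx)\cdot\bZ=\int\chi\,|{\bm a}\times\bx|^2\ge c\,\Omega_p^2W^2\;.
\]
Put $G_*=\liminf\langle G\rangle_T$. Equation (\ref{weak}) yields $W\le C(\sqrt{\ell G_*}+G_*)$, and hence $G_*\ge c\min(W^2/\ell,\,W)$. Since $P\ge EG_*$ by (\ref{energy}), the lower bound in (\ref{two}) is proved.

Inequalities (\ref{two}) have two consequences:
\begin{itemize}
\item[(1)] for $\sin\theta\le E^{1/2}$ the two sides agree up to a constant, so that the scaling $E^{1/2}\sin^2\theta$ of the laminar theory \cite{sr,busse} holds for every solution, whatever its initial state;
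\item[(2)] at $\sin\theta=E^{1/2}$ the power is at least $c\,\rho\,\Omega_s^3R^5\sin^3\theta$, so that no bound with a higher power of $\sin\theta$ and an absolute constant can hold throughout the range $\sin\theta\ge E^{1/2}$.
\end{itemize}

\section{Magnetic Field and Convection}\label{mhd}

Precession may have driven the ancient lunar dynamo \cite{dwyer}, and the core may also convect. Both effects can be included for a spherical core. We add to the right side of (\ref{ns})
\begin{enumerate}
\item a bounded radial buoyancy force, whose long-time mean power is at most $P_b\ge0$;
\item the Lorentz force $\curl\bB\times\bB$, where $\bB$ is measured in units of velocity, has the diffusivity $\nu_m$ in the core, and joins continuously to a potential field outside which decays at infinity.
\end{enumerate}
Solutions are required to satisfy the inequality for the total energy, which gives
\begin{equation}\label{emhd}
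\bigl\langle\nu\|\nabla\bv\|^2+\nu_m\|\curl\bB\|^2\bigr\rangle_T\le P_T+P_b+o(1)\;.
\end{equation}
{\it Suppose that $P>0$, and that either $\bB=0$ or $\nu WR^2(1+P_b/P)\le\nu_m^2/10$. Then}
\begin{equation}\label{conv}
P\le P_0\,(1+P_b/P)^2\;.
\end{equation}

To prove this we repeat the derivation of (\ref{ident}), choosing $\delta$ from (\ref{delta}) with $\tau=P/(P+P_b)$. The buoyancy force is orthogonal to $\bZ$ at each point. The Lorentz force is the divergence of a symmetric stress which decays as $|\bx|^{-6}$, so its total torque is zero and it does no work on the rigid rotation $\bU$. The only new term on the right side of (\ref{ident}) is the average of $-\int(\curl\bB\times\bB)\cdot\bPsi$.

In the whole space (\ref{green}) holds with $g_l=1/(nr)$. Applying it to the components of $\bB$, we get
\[
\int_{S_r}|\bB|^2dS\le r\int_{{\mathbb R}^3}|\nabla\bB|^2=r\|\curl\bB\|^2\;.
\]
Hence $\|\varphi\bB\|^2\le(\delta/5)\|\curl\bB\|^2$, and the new term does not exceed
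\[
W\sqrt{\frac\delta5}\,\|\curl\bB\|^2\le\sqrt{\frac{64\tau\nu W}{15}}\,\|\curl\bB\|^2\le\frac{2\tau}{3}\,\nu_m\|\curl\bB\|^2\;,
\]
where we used $\nu W\le\tau\nu_m^2/10$. Equations (\ref{layer}) and (\ref{emhd}) now give
\[
P\le\frac{P_0}{3\tau^2}+\frac{2\tau}{3}(P+P_b)=\frac{P_0}{3\tau^2}+\frac23P\;,
\]
which is (\ref{conv}).

With the usual values for liquid iron, $\nu=10^{-6}$ m$^2$/s and $\nu_m=1$ m$^2$/s, the present Moon has $\nu WR^2/\nu_m^2\simeq0.01$. In the absence of convection, $P_0$ then bounds the sum of the viscous and Ohmic losses, however strong the magnetic field may be.

\section{Size of the Lunar Core}

For the Moon we take $\Omega_s=2.672\times10^{-6}$ s$^{-1}$, $\Omega_p=-4.00\times10^{-3}\,\Omega_s$ and $\theta=1.543^\circ$. The numerical estimates below assume that
\begin{enumerate}
\item the model of section \ref{model} applies, with a smooth wall and no solid inner core;
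\item the rotation is a steady precession, the small librations being neglected;
\item the power found by LLR represents the long-time mean, and is at least 58 MW, the lowest of the estimates quoted in the Introduction;
\item $\rho\le8000$ kg/m$^3$, $\nu\le10^{-4}$ m$^2$/s and $R>1$ km.
\end{enumerate}

In a sphere we may use $W=7.2\times10^{-8}$ s$^{-1}$ and $\Lambda=8.1\times10^{-6}$ s$^{-1}$, which give $110/\Rey\le(4.2\mbox{ km}/R)^2$. For $R=350$ km and $\rho=7000$ kg/m$^3$, our bound is $8.1\times10^9$ W, whereas (\ref{kers}) gives $3.0\times10^{14}$ W.

Now let the core be a spheroid with the axis $\bs$ and the ratio of semi-axes $\lambda=a_1/a_3$. A vector $\bw$ which is constant in the precessing frame solves (\ref{poinc}) if $\Omega_s\bs-\bw$ is parallel to $\sA^{-1}{\bm\zeta}$. Taking $\bw$ in the plane of $\bs$ and $\bk$, and perpendicular to $\bs$, we recover Poincar\'e's solution
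\[
|\bw|=\left|\frac{2\,\Omega_s\Omega_p\sin\theta}{2\lambda\,\Omega_p\cos\theta+(\lambda-\lambda^{-1})\,\Omega_s}\right|\;.
\]
For any flattening up to $3\times10^{-4}$, a range which includes the LLR value \cite{vis}, we have $\eps\le6.1\times10^{-4}$. We may then use $W=7.8\times10^{-8}$ s$^{-1}$ with the same $\Lambda$.

Inequality (\ref{main}) leads to the following limits.
\begin{center}
\begin{tabular}{lll}
\hline
Shape of the core & Assumption on the flow & Radius\\
\hline
sphere & none & $R>126$ km\\
spheroid & $v_*\le WR$ & $R>119$ km\\
spheroid & $v_*\le\Omega_sR$ & $R>76$ km\\
\hline
\end{tabular}
\end{center}
Indeed, in each case the right side of (\ref{main}) is bounded by a sum of powers of $R$ with positive coefficients, which is convex in $\log R$. This sum is below 57 MW at $R=1$ km and at the listed radius, and hence at all radii between them. The same data inserted in (\ref{kers}) give only $R>15$ km.

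The second line of the table allows turbulent velocities as large as the speed of slip. For comparison, simulations in spherical shells suggest fluctuations below one tenth of that speed \cite{ceb}. The third line allows them to be as large as the full speed of rotation. The limits vary nearly as $P^{1/5}$, so that halving the measured power would lower them by 13\%.

For a sphere the density can be eliminated. The moment of inertia of the core is $C_c=(8\pi/15)\rho R^5$, and (\ref{main}) reads
\[
P\le\frac{45}{128}(1+\eta)^3\,C_cW^3\;.
\]
Thus $C_c>4.4\times10^{29}$ kg m$^2$, which is $5\times10^{-6}$ of the moment of inertia of the Moon.

\section{Conclusions}

The friction at the core-mantle boundary enters the rotational theory proposed in \cite{kop} through an empirical law. We have shown that the equations of fluid motion alone imply that
\begin{itemize}
\item the power taken by a spherical core is at most $(3\pi/16)(1+\eta)^3\rho W^3R^5$ for arbitrary precession and libration, which for the Moon is $3.7\times10^4$ times smaller than the bound of \cite{ker};
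\item the exponent 3 cannot be raised, and the laminar scaling holds for all solutions at small precession angles, in the ranges stated in section \ref{prec};
\item a dynamo under an insulating mantle does not change the bound at lunar diffusivities, while convection changes it by the factor $(1+P_b/P)^2$;
\item a smooth spherical core of radius below 126 km cannot produce the dissipation measured by LLR through precession alone.
\end{itemize}

These results leave several questions open:
\begin{itemize}
\item the bound is still about two orders of magnitude above the measured power for a core of 350 km. The limit on the radius is accordingly weaker than the estimates \cite{w01,vis}, which rely on a drag law or on hydrostatic equilibrium;
\item the constant is not optimal. Expressed as a wall stress, it corresponds to a friction coefficient $9/128$, about twice the value found by numerical optimization of the same type of bound for plane Couette flow \cite{pk}. We have not shown that the cubic law is attained as $\Rey\to\infty$;
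\item in a flattened core the bound contains $v_*$, for which we have no estimate independent of the viscosity;
\item a rough boundary and a solid inner core are not covered, and either could add to the friction.
\end{itemize}

\section{References and Citations}

\end{document}
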